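\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\str}{str}

\title{The Approximability of BWT-runs Minimization\\ via Source Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows--Wheeler Transform (BWT) of a string collection depends on the order of its strings, and the BWT of a Wheeler graph depends on the order of its sources. Bentley, Gibney and Thankachan showed that the number of runs can be minimized in linear time for a collection, and that the same task is APX-hard for a Wheeler graph. No approximation algorithm was known for the graph problem.

We determine its approximability. Given a sorted Wheeler graph of size $n$ whose vertices are reachable from its sources, we compute an $O(\sqrt n)$-approximation in polynomial time, and we prove that ratio $n^{1/2-\varepsilon}$ is NP-hard for every $\varepsilon>0$. On forests we obtain ratio $O(\log n)$, and we prove that ratio $o(\log n)$ is impossible under the Gap Exponential Time Hypothesis.

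The logarithmic lower bound already holds when every source starts just two paths. This is the problem of ordering a collection of \emph{paired} strings, such as paired-end reads, without separating the pairs. Single strings can thus be ordered optimally in linear time, while for pairs no efficient algorithm has an asymptotically better guarantee than keeping the input order. All our lower bounds hold over a binary alphabet.
\end{abstract}

\section{Introduction and Related Work}

The Burrows--Wheeler Transform~\cite{BW} underlies the FM-index~\cite{FM} and its run-length compressed descendants~\cite{GNP}, whose size is governed by the number $r$ of runs in the transform. Wheeler graphs~\cite{GMS} carry the same machinery over to string collections, tries, de Bruijn graphs and other labelled graphs. Runs matter here too: Gagie~\cite{Gagie} indexes a Wheeler graph in space proportional to $r$ plus the size of a decomposition into paths.

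Once the input has several starting points, $r$ is no longer determined by the data and the alphabet order. Four strings consisting of the single letters $0,1,0,1$ contribute four runs in this order and two when sorted. Bentley, Gibney and Thankachan~\cite{BGT} gave a linear-time algorithm that finds the best order of a collection. It was implemented by Cenzato, Guerrini, Lipt\'ak and Rosone~\cite{CGLR}, who report up to $31$ times fewer runs on real sequencing data.

It is natural to ask how far this success extends. Reads are commonly sequenced in pairs, and the pairing is recorded for free if mates keep adjacent ranks. More generally, a source may be the root of a tree, or the entry to a graph with shared vertices. The general question was posed in~\cite{BGT} as the \emph{Source Ordering} problem and shown to be APX-hard. To our knowledge nothing more was known, so the best achievable ratio could have been anything from a constant slightly above $1$ to the trivial bound $n$. We show that it is $n^{1/2\pm o(1)}$ in general, and $\Theta(\log n)$ for forests and for pairs.

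\medskip\noindent\textbf{Related Work:}
Reordering reads to shorten the BWT goes back to Cox et al.~\cite{Cox}; see~\cite{survey} for a survey. For a single text, the bound of Kempa and Kociumaka~\cite{KK} implies that every alphabet order is within a factor $O(\log^2 n)$ of the best one~\cite{BGT}. Our results show that source orders of graphs enjoy no such guarantee. Gibney and Thankachan~\cite{GT} proved that recognizing Wheeler graphs is NP-complete by encoding betweenness constraints (see also~\cite{Hashimoto}), and we use the same idea in Section~\ref{sec:comb}.

Our algorithm for general graphs starts from the ordered partition refinement of Alanko et al.~\cite{ADPP} and Becker et al.~\cite{Becker}. Its analysis uses the structure behind PQ-trees for level planar graphs~\cite{BL,DN}. The quantity we count in the logarithmic lower bound is essentially Wilber's alternation bound~\cite{Wilber}. That reduction uses zero knowledge to obtain a covering, as Feige and Kilian did for colouring~\cite{FKzk}, and it analyses repetition by the method of Dinur and Steurer~\cite{DS}. We prove the versions of all these tools that we need.

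\section{Problem Definitions and Our Results}

Let $\rho(T)$ denote the number of runs of a string $T$. Let $G$ be a directed graph with edge labels from an ordered alphabet, and let $n$ be its number of vertices plus edges. A \emph{source} is a vertex of in-degree zero. As is usual for Wheeler automata, \emph{we assume throughout that every vertex is reachable from a source}.

An ordering of the vertices is \emph{proper} if the sources come first and any two edges $(u,v)$, $(u',v')$ with labels $a$, $a'$ satisfy
\[
\text{(i) } a<a' \implies v<v', \qquad\qquad
\text{(ii) } a=a' \text{ and } u<u' \implies v\le v'.
\]
$G$ is a \emph{Wheeler graph} if it has a proper ordering. A \emph{layout} $\pi$ is a proper ordering together with an order of the out-edges of each vertex. Listing the labels of the out-edges, vertex by vertex, gives the string $BWT_\pi(G)$. We write $\rho(\pi)$ for its number of runs and $\OPT$ for the minimum over all layouts. This is the objective of~\cite{BGT}.

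\begin{problem}[Source Ordering (SO)]
Given a Wheeler graph $G$ and one proper ordering of it, find a layout $\pi$ minimizing $\rho(\pi)$.
\end{problem}

A proper ordering is part of the input because finding one is already NP-hard~\cite{GT}. If $G$ is nondeterministic, one order of the sources may extend to several proper orderings. Our algorithms compete with the best extension of the best order. Our lower bounds hold whichever extension is used.

\begin{theorem}\label{thm:general}
SO has a polynomial-time $O(\sqrt n)$-approximation. For every $\varepsilon>0$ it is NP-hard to approximate within $n^{1/2-\varepsilon}$, even on acyclic graphs with two labels. Under the Exponential Time Hypothesis (ETH) it has no polynomial-time $o(\sqrt n/\log n)$-approximation.
\end{theorem}

A \emph{forest} is a graph in which all in-degrees are at most one. Every forest is a Wheeler graph.

\begin{theorem}\label{thm:forest}
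On forests, SO has a polynomial-time $O(\log n)$-approximation.
\end{theorem}

The problem solved in linear time in~\cite{BGT} is Constrained Alphabet Ordering, where every string has its own end marker and only the markers are reordered. We now let every marker be used twice.

\begin{problem}[Paired Constrained Alphabet Ordering (PCAO)]
Given $d$ pairs $(T_i,T'_i)$ of nonempty strings, let $T=T_1\$_1T'_1\$_1\cdots T_d\$_dT'_d\$_d$ and $n=|T|$. Order the markers $\$_1,\dots,\$_d$, all smaller than the ordinary letters, so as to minimize $\rho(BWT(T))$.
\end{problem}

\begin{theorem}\label{thm:paired}
Every ordering is an $O(\log n)$-approximation for PCAO. Even for binary strings, no randomized polynomial-time algorithm achieves ratio
\begin{itemize}
\item[(a)] $o(\log n)$, unless randomized Gap-ETH fails;
\item[(b)] $o(\log n/\log\log\log n)$, unless randomized ETH fails;
\item[(c)] $\log^{1-\varepsilon}n$ for a constant $\varepsilon>0$, unless NP has randomized quasi-polynomial-time algorithms.
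\end{itemize}
The same lower bounds hold for SO on deterministic binary forests made of two paths per source.
\end{theorem}

\section{Preliminaries}

All logarithms are to base two.

\subsection{Blocks and changes}

A \emph{block partition} is an ordered partition of the vertices such that every proper ordering lists its parts, the \emph{blocks}, one after another in that order. A \emph{change} is a pair of adjacent unequal symbols in $BWT_\pi(G)$. Let $\ch_\pi(B)$ be the number of changes among the edges leaving a block $B$, and let $\ch(\pi)=\sum_B\ch_\pi(B)$.

\begin{lemma}\label{lem:blocks}
For every block partition with $q$ blocks and every layout $\pi$,
\[\ch(\pi)<\rho(\pi)\le\ch(\pi)+\min\{q,\,2\OPT\}.\]
\end{lemma}
\begin{proof}
Ignore blocks without out-edges. Then $\rho(\pi)$ equals $1+\ch(\pi)$ plus the number of changes between consecutive blocks, and there are fewer than $q$ of these. Call a block unary if all its out-edges have one label. Let $x$ count the other blocks, and let $y$ count the changes between two unary blocks. Neither number depends on $\pi$. Hence $\OPT\ge1+x+y$, while $\rho(\pi)\le\ch(\pi)+1+2x+y$.
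\end{proof}

We call $G$ \emph{graded} if, for each vertex $v$, all paths from sources to $v$ spell the same string $\str(v)$. Forests are graded. Put $B_s=\{v:\str(v)=s\}$. Two edges $(u,v)$ and $(u',v')$ \emph{cross} if $u<u'$ and $v>v'$.

\begin{lemma}\label{lem:graded}
In a graded graph the nonempty sets $B_s$, in colexicographic order of $s$, form a block partition. An ordering that lists them in this order is proper if and only if, for all $s$ and $a$, no two edges from $B_s$ to $B_{sa}$ cross.
\end{lemma}
\begin{proof}
Suppose $\str(v)$ precedes $\str(v')$. If $\str(v)$ is empty or the last letters differ, then $v<v'$ in every proper ordering by definition. Otherwise apply induction to predecessors of $v$ and $v'$, and use~(ii). Conversely, the order of the blocks gives~(i), and it gives~(ii) for edges leaving different blocks.
\end{proof}

For graded graphs we always use these blocks.

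\subsection{Pairs of strings as a forest}

Given an instance of PCAO, let $F$ be the forest in which the $i$th source starts two paths, spelling the reverses of $T_i$ and of $T'_i$.

\begin{lemma}\label{lem:text}
For every order of the markers there is a layout $\pi$ of $F$, with the sources in that order, such that $\rho(\pi)\le\rho(BWT(T))\le\rho(\pi)+4d$.
\end{lemma}
\begin{proof}
The circular shifts of $T$ are sorted first by the string $w$ before their first marker, then by that marker, and then by the text after that occurrence of the marker. Order the two paths of each source by the last criterion. The shifts with a given $w$ then appear in the order in which the paths pass through $B_s$, where $s$ is the reverse of $w$. The symbol preceding a shift is the next label on its path, or a marker if the path ends. So deleting the $2d$ markers from $BWT(T)$ leaves $BWT_\pi(F)$. Each deletion removes between zero and two runs.
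\end{proof}

\subsection{Gap formulas}

For constants $D\ge2$ and $\delta>0$, a \emph{gap formula} is a 3CNF formula with $m$ clauses, each on three distinct variables, in which every variable occurs at most $D$ times. It is promised to be either satisfiable or \emph{far}, meaning that every assignment falsifies at least $\delta m$ clauses.

By Dinur's PCP theorem~\cite{Dinur07} and degree reduction~\cite{PY}, there are $D,\delta$ and a polynomial-time reduction from 3SAT with $N$ clauses to gap formulas with $N\le m\le N\log^{O(1)}N$. ETH implies that, for some $c>0$, 3SAT with $N$ clauses cannot be solved in time $O(2^{cN})$~\cite{IPZ}. Gap-ETH~\cite{Dinur16,MR} says that, for some $D$, $\delta$ and $c>0$, gap formulas cannot be decided in time $O(2^{cm})$. The randomized versions allow bounded error.

\section{Hardness of Source Ordering}

We first prove the lower bounds of Theorem~\ref{thm:paired}. In Sections~\ref{sec:p1}--\ref{sec:p3}, constants depend only on $D$ and $\delta$, and $m$ is sufficiently large.

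\begin{lemma}\label{lem:main}
There are constants $c_0,c_1>0$ with the following property. Given a gap formula $\varphi$ and an integer $k$ with $c_0\log\log m\le k\le c_1m$, one can sample $d\ge2^k$ pairs of binary strings, with total length and expected time $(em/k)^{O(k)}$, whose forest $F$ is deterministic and satisfies:
\begin{itemize}
\item[(a)] If $\varphi$ is satisfiable, then for some order of the sources all layouts have $O(d)$ runs.
\item[(b)] If $\varphi$ is far, then with probability at least $1-2^{-d}$ every layout has $\Omega(kd)$ runs.
\end{itemize}
\end{lemma}

Each path will spell a \emph{name} followed by a \emph{value} of $\Theta(k)$ bits. A path is cheap if the previous path with the same name had the same value. A satisfying assignment will let us group the pairs into a few rounds in which every name keeps one value. The difficulty is that an order can also be cheap for other reasons. For example, it may run through the values of a name in sorted order. We rule out all such orders at once by a counting argument.

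\subsection{Reduction Phase 1: Hiding the assignment}\label{sec:p1}

We replace $\varphi$ by constraints whose local solutions reveal nothing about a satisfying assignment. The gadget is a private inequality test in the style of~\cite{FKN}.

For each variable $x$ of $\varphi$ introduce bits $y_x,y'_x$. Identify $\{0,1\}^3$ with the field $\mathbb F_8$. For a clause $C$, let $y_C,y'_C\in\mathbb F_8$ collect these bits for its three variables, and let $s_C\in\mathbb F_8$ be its falsifying assignment. Introduce variables $a_C,b_C,z_C\in\mathbb F_8$ and a variable $\psi_C$ ranging over the $56$ affine bijections of $\mathbb F_8$. The constraints of $C$ are
\[
a_C=\psi_C(y_C),\qquad b_C=\psi_C(y'_C+s_C),\qquad a_C\ne b_C .
\]
We count the free variable $z_C$ as part of the third constraint. Every constraint then has at most five variables and exactly $448$ solutions. Take eight copies of each, for a total of $M=24m$ constraints. Two constraints are \emph{unrelated} if their clauses have no variable of $\varphi$ in common.

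\begin{lemma}\label{lem:zk}
(a) If $\varphi$ is satisfiable, there is a distribution on global solutions whose restrictions to any pairwise unrelated constraints are independent and uniform.

(b) If $\varphi$ is far and one solution is chosen for each constraint, then at least $\delta m/D$ variables are \emph{inconsistent}, that is, receive two different values.
\end{lemma}
\begin{proof}
(a) Fix a satisfying assignment. Choose all $y_x$, $\psi_C$, $z_C$ independently and uniformly, put $y'_x=y_x+x$, and define $a_C,b_C$ by the first two constraints. These two then have uniform solutions. Since $y_C\ne y'_C+s_C$, the pair $(a_C,b_C)$ is a uniform pair of distinct elements. Unrelated constraints depend on disjoint random choices.

(b) Put $x=y_x+y'_x$ if both bits are consistent, and choose $x$ arbitrarily otherwise. A clause whose constraints contain no inconsistent variable is satisfied. Each variable appears in the constraints of at most $D$ clauses.
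\end{proof}

Next we define weights. If a variable $v$ occurs in a constraint $u$, let $\omega(u,v)$ be the reciprocal of the number of constraints containing $v$. This is at least $\omega_0=1/(8D)$. Otherwise let $\omega(u,v)=0$. Every column of $\omega$ sums to $1$, and every row sums to at most $3/8+2/16=1/2$. So there are at most $M/2$ variables.

Add $M'\ge M/2$ \emph{blank} variables to bring their number to $M$. They play the role of the confusion questions of~\cite{FKtwo}. A blank has one possible value, which every solution assigns to it. Spread the missing weight of each row evenly over the blanks. Now $\omega$ is doubly stochastic, and $\omega(u,v)\ge1/(2M')$ for every constraint $u$ and blank $v$.

A \emph{left atom} is a pair $(u,\alpha)$ of a constraint and one of its solutions. A \emph{right atom} is a pair $(v,\beta)$ of a variable and one of its values. Define the matrix
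\[
K\big((u,\alpha),(v,\beta)\big)=\omega(u,v)\cdot[\alpha(v)=\beta].
\]
For a function $f$ on the atoms of either side, let $Sf(u)=\sum_\alpha f(u,\alpha)$. Norms are taken with counting measure.

\begin{lemma}\label{lem:base}
(a) There is a constant $\lambda<1$ such that, if $\varphi$ is far, then $\|K^{\top}f\|_2\le\lambda\|Sf\|_2$ for every $f\ge0$ on left atoms.

(b) For every $\tau>0$ there is $p=p(\tau,D)$ such that, for every constraint $u$ and every $g\ge0$ on right atoms,
\[\sum_\alpha Kg(u,\alpha)^p\le(1+\tau)\sum_v\omega(u,v)\,Sg(v)^p.\]
\end{lemma}
\begin{proof}
(a) Scale $f\ne0$ so that $h=Sf$ has mean $1$. Draw a solution of each $u$ independently with probabilities $f(u,\cdot)/h(u)$, arbitrarily if $h(u)=0$. Let $\xi_v(u,u')$ be the probability that independent draws for $u$ and $u'$ disagree on $v$. Since $\omega$ is doubly stochastic, the difference $\Delta=\|h\|_2^2-\|K^\top f\|_2^2$ equals
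\[
\sum_{v,u,u'}\omega(u,v)\,\omega(u',v)\Big(\tfrac12\big(h(u)-h(u')\big)^2+h(u)h(u')\,\xi_v(u,u')\Big).
\]
Put $V=\sum_u(h(u)-1)^2$. The blanks give each pair $(u,u')$ total weight at least $1/(4M)$, so $\Delta\ge V/4$. Hence at most $16\Delta$ constraints have $h(u)<1/2$, and they contain at most $80\Delta$ non-blank variables. Any other non-blank variable contributes to $\Delta$ at least $\omega_0^2/4$ times its probability of being inconsistent. Lemma~\ref{lem:zk}(b) gives
\[\Delta\ge\tfrac14\omega_0^2\,(\delta m/D-80\Delta),\]
so $\Delta=\Omega(M)$. Therefore $\|h\|_2^2=M+V=O(\Delta)$, which is the claim.

(b) Put $h=Sg$ and $A=\sum_v\omega(u,v)h(v)^p$. Let $\alpha_0$ maximize $Kg(u,\cdot)$. By Jensen's inequality, $Kg(u,\alpha_0)^p\le A$. Any other $\alpha$ differs from $\alpha_0$ on a variable $v^*$ with $\omega(u,v^*)\ge\omega_0$. Let $\omega'$ be $\omega(u,\cdot)$ with the weight of $v^*$ halved. Then
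\[
Kg(u,\alpha)\le\tfrac12\big(Kg(u,\alpha)+Kg(u,\alpha_0)\big)\le\sum_v\omega'(v)h(v).
\]
By H\"older's inequality, $Kg(u,\alpha)^p\le(1-\omega_0/2)^{p-1}A$. Choose $p$ with $447(1-\omega_0/2)^{p-1}\le\tau$.
\end{proof}

\subsection{Reduction Phase 2: Repetition}\label{sec:p2}

The \emph{name} of a $k$-tuple of atoms is the tuple of their first components. A set of tuples is \emph{$L$-light} if at most $L$ of them have any one name. For a set $A$ of left tuples and a set $B$ of right tuples, put $K(A,B)=\langle 1_A,K^{\otimes k}1_B\rangle$. The next bound must hold for sets of every size, with only one side light.

\begin{lemma}\label{lem:rect}
There is a constant $\gamma\in[1/2,1)$ such that the following holds if $\varphi$ is far. If $|A|,|B|\le W$ and one of $A,B$ is $L$-light, where $L\ge1$, then $K(A,B)\le2L\gamma^kW$.
\end{lemma}
\begin{proof}
Fix $\tau>0$ with $\lambda(1+\tau)<1$, and take $p$ from Lemma~\ref{lem:base}. Operators on different coordinates commute and preserve nonnegativity. So we may fix all coordinates but one, apply Lemma~\ref{lem:base} to the remaining one, and sum over the fixed ones. Doing this $k$ times gives, for $f,g\ge0$ and every left name $\mathbf u$,
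\begin{align}
\|(K^\top)^{\otimes k}f\|_2&\le\lambda^k\|S^{\otimes k}f\|_2,\label{eq:two}\\
\sum_{\boldsymbol\alpha}K^{\otimes k}g(\mathbf u,\boldsymbol\alpha)^p
&\le(1+\tau)^k\sum_{\mathbf v}\omega^{\otimes k}(\mathbf u,\mathbf v)\,S^{\otimes k}g(\mathbf v)^p.\label{eq:p}
\end{align}
If $A$ is $L$-light, then $\|S^{\otimes k}1_A\|_2^2\le LW$. Cauchy--Schwarz and~\eqref{eq:two} give $K(A,B)\le\sqrt L\,\lambda^kW$.

Now suppose $B$ is $L$-light. Put $\theta=L(1+\tau)^{-k/p}$, and let $A'$ consist of the tuples in $A$ where $K^{\otimes k}1_B>\theta$. For $g=1_B$ the right side of~\eqref{eq:p} is at most $(1+\tau)^kL^p$. So $A'$ is $(1+\tau)^{2k}$-light, and the first case gives $K(A',B)\le(\lambda(1+\tau))^kW$. Also $K(A\setminus A',B)\le\theta W$. Take $\gamma=\max\{1/2,\ \lambda(1+\tau),\ (1+\tau)^{-1/p}\}$.
\end{proof}

To keep the instance small we forget the order of the coordinates, as in birthday repetition~\cite{MR}. For $j=1,\dots,k$ independently, draw a uniform left atom $(u_j,\alpha_j)$, draw $v_j$ with probability $\omega(u_j,v_j)$, and put $\beta_j=\alpha_j(v_j)$. Let $\mathcal E$ be the event that the $u_j$ are pairwise unrelated and the $v_j$ are distinct. Each constraint is related to at most $72D$ constraints, and each $v_j$ is uniform. So, for small enough $c_1$,
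\[\Pr[\mathcal E]\ge(1-73Dk/M)^k\ge\gamma^{k/2}.\]
Let $\mu$ be the distribution, conditioned on $\mathcal E$, of the pair of sets
\[\big(\{(u_j,\alpha_j):j\le k\},\ \{(v_j,\beta_j):j\le k\}\big).\]
We call these sets the \emph{left key} and the \emph{right key}. The \emph{name} of a key is its set of constraints or variables. Its \emph{value} lists the second components of its atoms, in a fixed order of the first components, using nine bits each.

Put $Z=\lceil M^k/k!\rceil$ and $Q=448^k$. Each side has at most $Z$ names, and each name has at most $Q$ values.

Let $A$ and $B$ be sets of at most $W$ left and right keys, one of them $L$-light. Replacing every key by its $k!$ orderings preserves lightness. So if $\varphi$ is far, Lemma~\ref{lem:rect} gives
\begin{equation}\label{eq:mu}
\mu(A\times B)\le\frac{2L\gamma^k\,k!\,W}{M^kQ\Pr[\mathcal E]}\le\frac{4L\gamma^{k/2}W}{ZQ}.
\end{equation}

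\subsection{Reduction Phase 3: The pairs of strings}\label{sec:p3}

Let $d$ be the power of two with $k^2ZQ\le d<2k^2ZQ$. Draw $d$ independent pairs of keys from $\mu$, by rejection sampling. Number the names of each side by integers from $1$ to $Z$. A pair whose keys have names $i,i'$ and values $w,w'$ becomes a source with two paths, spelling
\[0\,0^{i}\,1\,w\qquad\text{and}\qquad1\,0^{i'}\,1\,w'.\]
The strings of the PCAO instance are the reverses of these. The forest is deterministic, and the size and expected time are $(em/k)^{O(k)}$.

Call the $1$ just before a value its \emph{separator}. Call a block a \emph{value block} if the edges leaving it carry bits of values. There are at most $2ZQ\cdot9k\le18d/k$ value blocks, and $O(d)$ blocks in total. An order of the sources gives each name a \emph{history}, the sequence of values of the keys with that name.

\begin{proof}[Proof of Lemma~\ref{lem:main}(a)]
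Draw $kQ$ independent global solutions from Lemma~\ref{lem:zk}(a). A fixed left key agrees with each of them with probability $1/Q$. When it does, the right key of its pair agrees too. A pair therefore agrees with none of them with probability at most $e^{-k}\le1/k$. Fix the solutions so that at most $d/k$ pairs agree with none. Sort the pairs by the first solution they agree with, and put the remaining pairs last.

Over all histories, a value differs from its predecessor at most $2Z\cdot kQ+2d/k\le4d/k$ times. Charge each change in a value block to the later of its two paths. A path that starts a history or repeats the previous value is not charged, and any other path is charged at most $9k$ times. This gives at most $36d$ changes. The block of sources has fewer than $2d$ changes. Every remaining change inside a block involves a separator, so there are at most $4d$ of them. Lemma~\ref{lem:blocks} gives $\rho(\pi)=O(d)$.
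\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
Fix $\epsilon\in(0,1)$ with $18H_2(\epsilon/9)\le\frac1{16}\log(1/\gamma)$, where $H_2$ is the binary entropy. Call a sequence of $d$ pairs from the support of $\mu$ \emph{cheap} if, taken as an order of sources, it has at most $\epsilon kd$ changes in value blocks. With each cheap sequence we associate a set $\Gamma$ of pairs of keys. We show that $\Gamma$ contains half of the sequence, that it has small measure, and that few sets $\Gamma$ can arise.

Put $R=(1+\log d)^2$. We have $\log d=O(k\log m)$ and $k\ge c_0\log\log m$. So, for large enough $c_0$,
\begin{equation}\label{eq:R}
4R\le Q\qquad\text{and}\qquad32k^2R\log d\le\gamma^{-k/4}.
\end{equation}

\smallskip\noindent\textbf{The set $\Gamma$:}
A name is \emph{busy} in an interval of positions if it occurs there at least $R$ times. A \emph{window} is a dyadic interval of at least two positions. For a window $I$, let $X_I$ be the set of keys occurring in $I$ whose names are busy in $I$. Let $Y_I\subseteq X_I$ consist of those that occur in a half of $I$ in which their name is not busy. Then $Y_I$ is $2R$-light. Let $\Gamma_I$ be the set of all pairs of a left key and a right key from $X_I$, at least one of which is in $Y_I$. Put $\Gamma=\bigcup_I\Gamma_I$.

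At most $2ZR\le d/2$ pairs of the sequence contain a name that is not busy in the whole sequence. For any other pair, take the smallest window $I$ containing it in which both its names are busy. One of its names is not busy in the half of $I$ containing it, so the pair is in $\Gamma_I$. Thus at least $d/2$ terms of the sequence lie in $\Gamma$.

\smallskip\noindent\textbf{The measure of $\Gamma$:}
Each $\Gamma_I$ is a union of two products to which~\eqref{eq:mu} applies with $W=|I|$ and $L=2R$. The lengths of all windows sum to $d\log d$. By~\eqref{eq:R},
\[
\mu(\Gamma)\le\frac{16R\gamma^{k/2}\,d\log d}{ZQ}\le32k^2R\gamma^{k/2}\log d\le\gamma^{k/4}.
\]

\smallskip\noindent\textbf{Describing $\Gamma$:}
First we encode all histories. Their lengths take $O(Z\log d)=O(d)$ bits. For each of the $18kd$ value bits, record a flag saying whether it differs from the previous label in the same block; the first label of a block is compared with $0$. The lengths and flags determine the histories, one bit after another. At most $\epsilon kd+18d/k\le2\epsilon kd$ flags are set. So the flags can be chosen in at most $2^{18kdH_2(\epsilon/9)}\le\gamma^{-kd/16}$ ways.

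Next, for every window $I$ and every name busy in $I$, record $I$, the name, and the three places in its history that correspond to the start, middle and end of $I$. There are at most $2d\log d/R$ such records. Each has $O(\log d)$ bits, for $O(d)$ bits in total. Histories and records determine all the sets $X_I$ and $Y_I$, and hence $\Gamma$.

So the cheap sequences produce a family of at most $2^{O(d)}\gamma^{-kd/16}$ sets, and this family does not depend on our sample. A fixed member contains half of the $d$ sampled pairs with probability at most $2^d\gamma^{kd/8}$. Hence the sample has a cheap order with probability at most $2^{O(d)}\gamma^{kd/16}\le2^{-d}$. If it has none, every layout has more than $\epsilon kd$ runs.
\end{proof}

\noindent\textbf{Proof of the lower bounds in Theorem~\ref{thm:paired}:}
By Lemmas~\ref{lem:text} and~\ref{lem:main}, an algorithm of ratio $o(k)$ for either problem decides $\varphi$ with bounded error. The instance size satisfies $k\le\log n=O(k\log(em/k))$.

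For (a), take $k=\lfloor\eta m\rfloor$ with an arbitrarily small constant $\eta>0$. Then $o(\log n)=o(k)$, and the running time is $2^{O(\eta\log(1/\eta))m}$.

For (b), start from 3SAT with $N$ clauses and take $k=\lfloor N/\log N\rfloor$. Then $\log n=O(k\log\log N)=o(N)$, and $\log n/\log\log\log n=O(k)$.

For (c), take $k=\lceil\log^a m\rceil$ with $a>1/\varepsilon$. Then $n$ is quasi-polynomial and $\log n=O(k^{1+1/a})$, so $\log^{1-\varepsilon}n=o(k)$. \qed

\subsection{General Wheeler Graphs}\label{sec:comb}

We now prove the lower bounds of Theorem~\ref{thm:general}. Let $\varphi$ be any 3CNF formula with $m$ clauses, each on three distinct variables.

\medskip\noindent\textbf{Constraints on the sources:}
Create sources $o,p,\bar p,q$, one source for each literal, and three sources $w_1,w_2,w_3$ for each clause. A constraint $(x,y,z)$ demands that $y$ lie between $x$ and $z$. Following the usual encoding of clauses by betweenness~\cite{CS}, we impose $(p,o,\bar p)$, the constraint $(x,o,\bar x)$ for every variable $x$, and
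\[(l_1,w_1,l_2),\quad(w_1,w_2,l_3),\quad(w_2,w_3,\bar p),\quad(w_3,o,q)\]
for every clause $l_1\vee l_2\vee l_3$. There are $J=O(m)$ constraints.

Call a source true if $o$ separates it from $q$. The constraints of a clause force $w_3$ to be true, and hence one of $l_1,l_2,l_3,\bar p$. Conversely, if one of these four is true, we can place $w_1,w_2,w_3$ on the real line so that $w_3$ is arbitrarily close to it. So an order satisfying all constraints with $p$ and $q$ on the same side of $o$ always exists and is easy to compute. One with $p$ and $q$ on opposite sides exists if and only if $\varphi$ is satisfiable.

A \emph{zigzag} on vertices $z_1,\dots,z_t$ of one block consists of new vertices $z'_1,\dots,z'_{t-1}$, with edges labelled $0$ from $z_i$ and $z_{i+1}$ to $z'_i$. If there are no crossings, then $z'_{i-1}<z'_i$ forces $z_{i-1}<z_i<z_{i+1}$, and symmetrically. So a zigzag can be ordered without crossings exactly when $z_1,\dots,z_t$ is monotone.

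For the $j$th constraint, attach new paths spelling $10^j1$ to its three sources, and put a zigzag on their ends. Disjoint paths that spell the same string keep their relative order, so this enforces the constraint.

\medskip\noindent\textbf{The comb:}
Let $L\ge J$ be even. Attach paths spelling $0^L$ to $p$, $q$ and $o$. The first two end in vertices $e_p$ and $e_q$. The third is the \emph{spine} $o=o_0,o_1,\dots,o_L$. For $i=1,\dots,L$, attach to $o_{i-1}$ a \emph{tooth}, a new path that spells $0^{L-i+1}$ and ends in a vertex $e_i$. Consider the two lists
\[(e_p,e_1,e_3,\dots,e_{L-1},o_L)\qquad\text{and}\qquad(e_q,e_2,e_4,\dots,e_L,o_L).\]
Give each vertex of the first list a new child by an edge labelled $0$, and put a zigzag on these children. Do the same for the second list, using the label $1$ for the edges to the children. The graph is graded and acyclic, and $n=\Theta(L^2)$.

In a proper ordering both lists are monotone. So the odd teeth are on $p$'s side of the spine, and the even teeth are on $q$'s side. If teeth $i<j$ are on the same side, then $e_j$ lies between $e_i$ and $o_L$, since tooth $j$ leaves the spine later and cannot cross tooth $i$. Conversely, placing the teeth in this way extends any source order that satisfies the constraints to a proper ordering, by Lemma~\ref{lem:graded}. In particular we can supply a proper ordering with the instance.

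\medskip\noindent\textbf{The gap:}
If $\varphi$ is unsatisfiable, then in every proper ordering all teeth are on one side. The labels leaving $e_1,\dots,e_L$ then alternate, so $\OPT\ge L$.

If $\varphi$ is satisfiable, put $p$ and $q$ on opposite sides. The $1$'s leaving $B_{0^L}$ then form at most two runs, and only $6J$ other edges have label $1$. So every layout with this source order has at most $12J+5$ runs.

The gap is $\Omega(L/m)$. If $L$ is a large enough power of $m$, it exceeds $n^{1/2-\varepsilon}$. If $L=\Theta(2^{\eta m})$, it is $\Omega(\eta\sqrt n/\log n)$. An $o(\sqrt n/\log n)$-approximation would thus solve 3SAT in time $2^{O(\eta m)}$ for every $\eta>0$. \qed

\section{Approximating Source Ordering}

\subsection{General Wheeler Graphs}

The comb needs $\Theta(L^2)$ vertices to create $L$ avoidable runs. We show that, once certain freely movable parts of the graph have been sorted, nothing is much worse than the comb.

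For convenience, add a root with an edge to every source. These edges have a new smallest label and are not counted in the BWT.

\begin{lemma}[cf.~\cite{ADPP,Becker}]\label{lem:refine}
In polynomial time one can compute a block partition in which, for every block with at least two vertices, all entering edges have the same label and come from the same block.
\end{lemma}
\begin{proof}
Start with the root, followed by the other vertices grouped by incoming label. Suppose that a block $B$ with $|B|\ge2$ is entered from several blocks, the first of which is $B'$. Split $B$ into the vertices with predecessors only in $B'$, those with predecessors both in $B'$ and elsewhere, and the rest. By~(ii), these parts appear in this order in every proper ordering, and the middle part has at most one vertex. So at least two parts are nonempty. Repeat while possible.
\end{proof}

Fix a block $B$ that has out-edges, other than the root. Follow entering edges backwards until a singleton block is reached. No block repeats, since a cycle of non-singleton blocks would be unreachable from the root. We obtain distinct blocks $B_0=\{v_0\},B_1,\dots,B_\ell=B$, and we call $\ell$ the \emph{depth} of $B$.

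Let $H_B$ be the graph whose \emph{level} $i$ is $B_i$, with all edges from each level to the next. For every edge leaving $B$, attach to its tail a new leaf on level $\ell+1$. This leaf is a \emph{terminal} and carries the label of the edge. Every vertex of $H_B$ is reached by a directed path from $v_0$. Every layout $\pi$ draws $H_B$ without crossings in a horizontal strip, and $\ch_\pi(B)$ counts the label changes along the terminals.

Paths and connectivity in $H_B$ are undirected unless we say otherwise. We use one consequence of planarity: a simple path from $v_0$ to a terminal separates the terminals on its left from those on its right. If the path is directed, it does the same for the vertices of every level.

A \emph{branch at $v$} is a component of $H_B-v$ that contains a terminal and does not contain $v_0$. A directed path from $v_0$ can enter it only through $v$, so the branch lies below $v$, and the path cannot leave it again.

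We organize the branches into a tree $\mathcal P$ with root $v_0$, whose leaves are the terminals. The children of a vertex are its branches. A branch at $v$ is attached to $v$ through one biconnected component, possibly a single edge. The children of the branch are the vertices of that component, other than $v$, that are terminals or have branches of their own. Thus $\mathcal P$ is the tree of biconnected components, restricted to the parts that lead to terminals.

\begin{lemma}\label{lem:pq}
(a) In every layout, the terminals below a node of $\mathcal P$ are consecutive.

(b) The children of a branch appear in the same order in all layouts, up to reversal.

(c) Every root-to-leaf path of $\mathcal P$ has $O(\sqrt n)$ nodes with at least two children.
\end{lemma}
\begin{proof}
(a) A branch is connected, and so is a vertex together with its branches. Any other terminal is joined to $v_0$ by a path avoiding this connected set. It therefore cannot lie between two of the set's terminals.

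(b) Let the branch be attached to $v$ through the component $K$, and let $w_1,w_2,w_3$ be children that appear in this order in some layout. There are disjoint paths from $v_0$ to $v$ and from each $w_i$ to a terminal, each meeting $K$ only in that one vertex. By planarity, $K$ does not contain disjoint paths $v$--$w_2$ and $w_1$--$w_3$. By Menger's theorem it contains two disjoint paths from $\{v,w_1\}$ to $\{w_2,w_3\}$, which must then be $v$--$w_3$ and $w_1$--$w_2$. So in no layout is $w_3$ between $w_1$ and $w_2$. By symmetry $w_1$ is never in the middle either. Hence betweenness is the same in all layouts, and it determines the order up to reversal.

(c) Let $v_0,v_1,\dots$ be the vertices of $H_B$ on the path, and let $U_i$ be the union of the branches at $v_i$. These sets are nested. Suppose that $v_i$, or the branch following it, has two children. Then some terminal is below $v_i$ in $\mathcal P$ but not in the subtree of $v_{i+1}$. A directed path to it has a vertex of $U_i\setminus U_{i+1}$ on every level below $v_i$. The $v_i$ are on distinct levels, so $t$ such indices account for at least $1+2+\dots+t$ vertices.
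\end{proof}

A branch is \emph{clean} if all its terminals have one label, and every edge of $G$ leaving one of its vertices on a level $i<\ell$ belongs to $H_B$. Otherwise it is \emph{dirty}.

\begin{lemma}\label{lem:move}
Let $C_1,\dots,C_j$ be clean branches at $v$ that are consecutive in a layout. In polynomial time we can modify the layout so that they are stably sorted by label. The order of the terminals is otherwise unchanged, and only $B$ and blocks of smaller depth are affected.
\end{lemma}
\begin{proof}
If $v\in B$, the branches are single terminals, and we only reorder out-edges of $v$. Otherwise fix a directed path $P$ from $v$ to a terminal of $C_1$, and let $p_i$ be its vertex on level $i$. On each level $i\le\ell$ below $v$, remove the vertices of $C_1,\dots,C_j$ and reinsert them at the former place of $p_i$. Insert them branch by branch in the sorted order, keeping the order inside each branch.

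Vertices stay in their blocks, so only~(ii) needs checking. Call an edge of $G$ \emph{inner} if its head was moved. Its tail is $v$ or lies in the same branch. Since the branches are clean, an edge with a moved tail is either inner or leaves $B$. Consider two edges with the same label.

If both are inner, they do not cross, because the branches have the same order on all levels.

If exactly one is inner, the ends of the other compare with its ends as they used to compare with the ends of the edge of $P$ on the same level. So they do not cross.

If neither is inner, their heads did not move, and the order of their tails can change only if both are in $B$. Among the vertices of $B$ that have out-edges, the moved ones were consecutive and included $p_\ell$. So they keep their position relative to the others. Two moved ones change order only if their labels differ, because the sort is stable.
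\end{proof}

\noindent\textbf{The Algorithm:}
Start from the given ordering, with out-edges in any order. Visit the blocks $B$ in order of non-increasing depth. At every vertex of $H_B$, sort every maximal sequence of consecutive clean branches using Lemma~\ref{lem:move}.

These steps take polynomial time. The sorts for one block do not disturb each other, and visits to later blocks do not alter $\ch_\pi(B)$. For the analysis, fix an optimal layout $\pi^*$.

\begin{lemma}\label{lem:dirty}
$H_B$ has at most $2\OPT+2$ pairwise disjoint dirty branches.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_b$ be such branches, in the order of their terminals in $\pi^*$. Let $P_j$ be a directed path from $v_0$ to a terminal of $C_j$. It avoids the other listed branches. So in $\pi^*$ each $C_j$ lies strictly to the right of all earlier paths and strictly to the left of all later ones.

Let $j$ be even and $j<b$. If the terminals of $C_j$ have two labels, there is a change among them. Otherwise some edge $f$ outside $H_B$ leaves $C_j$ on a level $i<\ell$. Suppose $f$ had the label of the edges from $B_i$ to $B_{i+1}$. By~(ii), its head would lie weakly between the vertices of $P_{j-1}$ and $P_{j+1}$ in $B_{i+1}$, so $f$ would belong to $H_B$. Hence its label differs, and there is a change between $f$ and the edge of $P_{j-1}$ leaving $B_i$.

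By the positions of the paths, the changes found for different even $j$ are distinct. So $(b-2)/2\le\OPT$.
\end{proof}

\begin{lemma}\label{lem:cost}
The final layout $\pi$ satisfies $\ch_\pi(B)=O(\sqrt n+\OPT)\cdot\ch_{\pi^*}(B)$.
\end{lemma}
\begin{proof}
Put $\alpha=\ch_{\pi^*}(B)$. If $\alpha=0$ all terminals have one label, so assume $\alpha\ge1$. Call a node of $\mathcal P$ \emph{mixed} if the terminals below it have at least two labels. Let $X$ be the set of mixed nodes with at least two children. Each lowest mixed node contains its own change of $\pi^*$, so there are at most $\alpha$ of them. Lemma~\ref{lem:pq}(c) gives $|X|=O(\alpha\sqrt n)$.

Every change of $\pi$ in $B$ lies between two consecutive children of a node in $X$. The nodes of $X$ have at most $|X|$ mixed children in total, since each such child leads down to a different next node of $X$. So at most $2|X|$ changes are next to a mixed child. By Lemma~\ref{lem:pq}(b), a change between two unmixed children of a branch also occurs in $\pi^*$. There are at most $\alpha$ of these.

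It remains to treat the vertices $v\in X$. Suppose $v$ has $m_v$ mixed children and $b_v$ dirty children, and that its clean children have $\sigma_v$ labels. After sorting, the number of changes between its children is at most
\begin{equation}\label{eq:v}
2b_v+(b_v+1)\sigma_v\le2+2\sigma_v+(\sigma_v+2)\max\{b_v-1,0\}.
\end{equation}
In $\pi^*$ the unmixed children of $v$ form at most $m_v+1$ intervals, so there are at least $\sigma_v-m_v-1$ changes between them. Thus $\sum_v\sigma_v\le\alpha+2|X|$. Also $\sigma_v\le\alpha+1$ for each $v$.

A branch that contains a dirty branch is dirty. So the dirty branches and their parents form a subtree of $\mathcal P$, whose leaves are disjoint dirty branches. By Lemma~\ref{lem:dirty}, $\sum_v\max\{b_v-1,0\}\le2\OPT+2$. Summing~\eqref{eq:v} over $v$ gives $O(\alpha\sqrt n+\alpha\OPT)$.
\end{proof}

\noindent\textbf{Proof of the upper bound in Theorem~\ref{thm:general}:}
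Lemmas~\ref{lem:blocks} and~\ref{lem:cost} give $\rho(\pi)=O(\sqrt n+\OPT)\cdot\OPT$. This suffices if $\OPT\le\sqrt n$. Otherwise $\rho(\pi)\le n\le\sqrt n\cdot\OPT$. \qed

\subsection{Forests}

Again add a root above the sources. A plane embedding of the resulting tree gives a layout, by ordering each block $B_s$ from left to right. Every layout arises in this way, after permuting equally labelled out-edges of a vertex, which does not affect the BWT.

Two strings are \emph{comparable} if one is a prefix of the other. A \emph{segment} is an interval of leaves whose strings are pairwise comparable. Let $\seg(\pi)$ be the least number of segments into which the sequence of leaves can be cut.

\begin{lemma}\label{lem:seg}
Every layout of a forest satisfies $\seg(\pi)-1\le\ch(\pi)\le2\seg(\pi)\log\seg(\pi)$.
\end{lemma}
\begin{proof}
Cut the leaves greedily from left to right. Each new segment starts with a leaf $y$ whose string is incomparable with that of some leaf $x$ in the previous segment. Let $s$ be the longest common prefix of the two strings. The edges leaving $B_s$ above $x$ and above $y$ have different labels, so there is a change between them. The last leaf below the left edge of this change and the first leaf below its right edge both lie in $[x,y]$. The intervals $[x,y]$ of different segments share at most one leaf, so these changes are distinct.

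For the upper bound, represent each of $t=\seg(\pi)$ segments by its longest string. Assign each edge to the segment of its leftmost leaf. The edges leaving $B_s$ meet the segments in order, and each carries the letter that follows $s$ in its representative. Consider the representatives that properly extend $s$, and fix a most frequent next letter. Then $\ch_\pi(B_s)$ is at most twice the number of them that take another letter. Each time a representative does so, the number of representatives sharing its prefix at least halves. So this happens to it at most $\log t$ times.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $t$ be the minimum of $\seg$ over all embeddings. An embedding with at most $13t$ segments can be found in polynomial time.
\end{lemma}
\begin{proof}
Call a vertex \emph{simple} if the strings of the leaves below it are pairwise comparable, and \emph{compound} otherwise. We may assume that the root is compound. A \emph{twig} is a simple child of a compound vertex, and its string is the longest string of a leaf below it. Twigs are embedded arbitrarily inside.

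For a set $Y$ of compound vertices, let $j(Y)$ be the number of distinct prefix-maximal strings among their twigs. These twigs can be divided into $j(Y)$ classes, each with pairwise comparable strings. Fix an optimal embedding and its $t-1$ cuts. If the twigs of $Y$ fill at most $c$ intervals of its leaves, then at least $j(Y)-c$ cuts lie inside these intervals.

The compound vertices form a tree with $\kappa$ leaves. Each of those leaves has its own cut below it, so $\kappa<t$. Let $c(v)$ be the number of compound children of $v$, and call $v$ \emph{special} if $c(v)\ne1$. The sum of $c(v)+1$ over the special vertices is at most $4\kappa$, and the other compound vertices form at most $2\kappa$ paths.

At a special vertex $v$, put the twigs first, grouped by class. They form at most $j(\{v\})$ segments. The optimum has at least $j(\{v\})-c(v)-1$ cuts among them.

Divide each path into stretches from the top, ending a stretch $Y$ as soon as $j(Y)\ge3$. Before the last vertex of $Y$ there are at most two classes. Put one on the left of the path and the other on the right. Put the twigs of the last vertex on the left, grouped by class. This gives at most $j(Y)+2\le5(j(Y)-2)$ segments. In any embedding the twigs of a stretch fill at most two intervals, so the optimum has at least $j(Y)-2$ cuts among them. A final stretch with $j(Y)\le2$ needs only two segments, one on each side.

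Different special vertices and stretches are charged to different cuts. The total is at most $5t+4\kappa+4\kappa\le13t$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:forest}:}
Lemmas~\ref{lem:blocks} and~\ref{lem:seg} give $t\le\OPT$. By the same lemmas, the layout of Lemma~\ref{lem:embed} has at most $26\OPT\log(13\OPT)+2\OPT$ runs. \qed

\medskip\noindent\textbf{Proof of the upper bound in Theorem~\ref{thm:paired}:}
The forest $F$ has $2d$ leaves. By Lemmas~\ref{lem:blocks}, \ref{lem:text} and~\ref{lem:seg}, every order gives at most $4d\log(2d)+2\OPT(F)+4d$ runs. The best order gives at least $\OPT(F)$ runs by Lemma~\ref{lem:text}, and at least $d$ runs because there are $d$ distinct markers. \qed

\section{Discussion and Open Problems}

The difficulty of Source Ordering depends on how the paths of the graph are tied together. One path per source can be handled exactly. Two paths per source are as hard to approximate as an arbitrary forest, and allowing paths to merge raises the threshold to about $\sqrt n$. In this paper the order of the ordinary letters stays fixed, and we have not treated the unrestricted Alphabet Ordering problem of~\cite{BGT}.

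Two gaps remain. For general graphs, our bounds under ETH differ by a factor of $\log n$. For forests and pairs, the tight bound needs Gap-ETH, and we do not know whether it follows from $\mathrm P\ne\mathrm{NP}$.

Finally, our hard pairs are long, because names are written in unary. Sequencing reads are short compared with their number, which suggests the following question.

\begin{problem}[PCAO for short strings]
Determine the best polynomial-time approximation ratio for PCAO over a constant alphabet when every string has length $O(\log d)$.
\end{problem}

\end{document}
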